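\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\hH}{\widehat H}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Homological symbols and the class number}
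\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Anton's conjecture on the algebra of homological symbols of $\mathbb Z[\frac1\ell,\xi_\ell]$. It is true for the odd primes $\ell\le19$ and false for every larger regular prime, although a version averaged over the class group holds for all odd regular primes. As an application we prove that $H_2(SL_2(\mathbb Z[\frac17,\xi_7]);\mathbb F_7)=0$. We also show that the Quillen conjecture fails in rank two for $\ell=11$ and for all $\ell\ge17$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\ell=2r+1$ be an odd prime, $\xi$ a primitive $\ell$-th root of unity and $R=\mathbb Z[\frac1\ell,\xi]$. Homology and cohomology have coefficients in $k=\mathbb F_\ell$ unless others are shown. Quillen \cite[p.~591]{Q} conjectured that $H^*(GL_n(R))$ is free over the ring of Chern classes $k[c_1,\dots,c_n]$. Following Anton \cite{A}, we call this the \emph{strong} Quillen conjecture. The \emph{weak} Quillen conjecture says that all of $H_*(GL_n(R))$ comes from the diagonal matrices. Both are known to fail in large rank, for instance for $\ell=3$ and $n\ge27$ \cite{A99}.

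The classes which do come from diagonal matrices form a subalgebra of $\bigoplus_nH_*(GL_n(R))$, the \emph{algebra of homological symbols}. For regular $\ell$ it maps onto the homology of the \'etale models of Dwyer and Friedlander \cite{DF}, and \emph{Anton's conjecture} \cite[Conjecture 5.1]{A} says that this map is an isomorphism. By \cite[Proposition 5.3]{A}, the conjecture holds if and only if the homomorphism
$$\tau:R^\times\to SL_2(R),\qquad \tau(u)=\diag(u^{-1},u),$$
kills the finitely many \emph{\'etale obstruction classes} in $H_*(R^\times)$, recalled in Definition \ref{obs}. Their degrees range from $2$ to $3r-1$, and exactly one of them, denoted $\Theta$, has degree $3r-1$.

The conjecture was known only for $\ell=3$ \cite{A99}. The main theorem of \cite{A} is the vanishing of $H_2(SL_2(R))$ for $\ell=5$, which gives the conjecture in degree two for that prime. For $\ell=7$, the machine computations of Roberts \cite{R10,R20} gave the upper bound $6$ for the dimension of this group; see also the survey \cite{AR}. Here we decide the conjecture for every prime.

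\begin{theorem}\label{main1}
If $\ell\le19$, then $\tau_*(\epsilon)=0$ for every \'etale obstruction class $\epsilon$. If $\ell\ge23$, then $\tau_*(\Theta)\ne0$ in $H_{3r-1}(SL_2(R))$. Hence Anton's conjecture is true for $\ell=3,5,7,11,13,17,19$ and false for all other odd regular primes.
\end{theorem}

For these seven primes, the algebra of homological symbols therefore has the quadratic presentation of \cite[Theorem 4.6]{A} in all ranks and degrees. They are the odd primes for which the class group $\Cl$ of $\mathbb Q(\xi)$ is trivial. In general each $I\in\Cl$ gives a splitting $R^2\cong I^{-1}\oplus I$ and so a homomorphism $\tau_I:R^\times\to SL_2(R)$, with $\tau_1=\tau$. The next theorem shows what survives for larger primes.

\begin{theorem}\label{main2}
Let $\ell$ be any odd regular prime.
\begin{enumerate}
\item The kernel of $\sum_{I\in\Cl}\tau_{I*}:H_*(R^\times)\to H_*(SL_2(R))$ is spanned by the \'etale obstruction classes and the classes on which inversion in $R^\times$ acts by $-1$.
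\item The map $\tau_*$ kills every product $\langle u_1,\dots,u_i\rangle$ of $i$ classes of degree one, for $1\le i\le r$. It kills $H_2(R^\times)$ and all \'etale obstruction classes of degree at most four.
\end{enumerate}
\end{theorem}

Combining this with some reduction theory, we extend the main theorem of \cite{A} to the next prime, without machine computation.

\begin{theorem}\label{main3}
$H_2(SL_2(R))=0$ for $\ell=5$ and for $\ell=7$. In particular, $H_2(GL_2(\mathbb Z[\frac17,\xi_7]);\mathbb F_7)\cong\mathbb F_7^{\,7}$, and the weak Quillen conjecture holds for this group in degree two.
\end{theorem}

In higher degrees the symbols need not exhaust the homology, even in rank two and for class number one.

\begin{theorem}\label{main4}
If $\ell=11$ or $\ell\ge17$, then $H^{r+1}(GL_2(R))$ contains a nonzero class which vanishes on the diagonal matrices and is killed by a power of $c_1^2-4c_2$. Thus both Quillen conjectures fail for $n=2$.
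\end{theorem}

Two questions remain open here. We do not determine the whole kernel of $\tau_*$ for $\ell\ge23$. For regular $\ell\ge11$ we obtain $H_2(SL_2(R))=0$ only under the hypothesis that $R$ is universal for $GE_2$ (Corollary \ref{cond}).

The closest earlier work to our method is that of Rahm and Wendt \cite{RW}. They computed the Farrell cohomology of $SL_2(R)$, and with it the cohomology above the virtual dimension $3r$, and they showed that ideal classes obstruct detection on the diagonal matrices. In \cite{RW15} they pointed out a link between cusp forms and failures of the Quillen conjecture over function fields; Theorem \ref{main4} carries this idea over to $R$. The \'etale obstruction classes lie below the range treated in \cite{RW}. Our key result, Theorem \ref{residue}, says for $\ell\ge5$ that a Farrell class of degree $3r-1$ is an ordinary cohomology class exactly when a sum of residues, one for each ideal class, is zero. Cup products then transfer this information to all lower degrees.

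After the preliminaries of \S\ref{prelim}, we prove the residue theorem in \S\ref{res} and deduce Theorems \ref{main1} and \ref{main2} in \S\ref{conj}. Theorem \ref{main3} is proved in \S\ref{second} and Theorem \ref{main4} in \S\ref{quillen}.

\section{Group cohomology preliminaries}\label{prelim}

\begin{notation}
We put $F=\mathbb Q(\xi)$, $\OO=\mathbb Z[\xi]$, $\lambda=1-\xi$, $T=R^\times$ and $G=SL_2(R)$. Since $R=\OO[1/\lambda]$, the class group of $R$ is $\Cl$. Its order $h$ equals $1$ if and only if $\ell\le19$ \cite[Theorem 11.1]{W}. We do not assume that $\ell$ is regular unless we say so.
\end{notation}

\subsection{The unit group}
We have $T\cong\mu_{2\ell}\times\mathbb Z^r$. Choose units $v_0=\xi,v_1,\dots,v_r$ forming a basis of $T/T^\ell$, and a generator $\gamma_s$ of $H_{2s}(\mu_\ell)$ for each $s\ge0$. Write $\langle u_1,\dots,u_i\rangle$ for the Pontryagin product of the classes in $H_1(T)$ of units $u_1,\dots,u_i$. By the K\"unneth formula, the products
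$$\gamma_s\wedge\langle v_j:j\in J\rangle,\qquad s\ge0,\quad J\subset\{0,\dots,r\},$$
form a basis of $H_*(T)$. Up to nonzero scalars, the dual basis consists of the monomials $x^se_J$ in
$$H^*(T)=k[x]\otimes\Lambda(e_0,\dots,e_r),$$
where the $e_j$ are dual to the $v_j$ and $x$ is the Bockstein of $e_0$. The inversion $w$ of $T$ acts on $x^se_J$ by $(-1)^{s+|J|}$. The Farrell cohomology of $T$ is $\hH^*(T)=H^*(T)[x^{-1}]$, which contains $H^*(T)$.

\begin{definition}[{\cite[Definition 4.3]{A}}]\label{obs}
The class $\gamma_s\wedge\langle v_j:j\in J\rangle$ is an \emph{\'etale obstruction class} if $|J|-s$ is positive and even. We put
$$\Theta=\gamma_{r-1}\wedge\langle v_0,\dots,v_r\rangle,\qquad\theta=x^{r-1}e_0\cdots e_r.$$
\end{definition}

The span of these classes and the line $k\Theta$ do not depend on the $v_j$, which in \cite{A} are cyclotomic units. Let $\mathcal C\subset H^*(T)$ be the subalgebra generated by $x^2,xe_0,\dots,xe_r$. It is spanned by the $x^se_J$ with $s-|J|$ nonnegative and even.

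\subsection{Tori and Farrell cohomology}
Call a group $\Gamma$ \emph{admissible} if it is an intersection of finitely many $GL_2(F)$-conjugates of $G$. Such groups are commensurable with $G$. Let $\mathcal E(\Gamma)$ be the set of elements of $\Gamma$ with eigenvalues $\xi^{\pm1}$. For $t\in\mathcal E(\Gamma)$ and $u\in T$, let $\tau_t(u)$ act by $u$ on the $\xi$-eigenline of $t$ and by $u^{-1}$ on the other eigenline. Since $\xi-\xi^{-1}$ is a unit, $\tau_t(u)$ lies in $R[t]$. It follows that $\tau_t$ is an isomorphism from $T$ onto the centralizer $Z(t)$ of $t$ in $\Gamma$. Note that $\tau_{t^{-1}}=\tau_t\circ w$.

If $t\in\mathcal E(G)$, then $R^2$ is the direct sum of the two eigenmodules of $t$. So the class of the $\xi$-eigenmodule gives a bijection from the set of conjugacy classes in $\mathcal E(G)$ to $\Cl$. We write $\tau_I$ for $\tau_t$ when $t$ has class $I$. Thus $\tau_{I^{-1}}$ is conjugate to $\tau_I\circ w$.

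For $\Gamma=G$, the first assertion below is contained in \cite[Theorem 1]{RW}.

\begin{proposition}\label{brown}
Let $\Gamma$ be admissible. The rule $y(t)=\tau_t^*y$ identifies $\hH^*(\Gamma)$ with the conjugation-invariant functions $y:\mathcal E(\Gamma)\to\hH^*(T)$ such that $y(t^{-1})=w\,y(t)$. If $\Gamma'\subset\Gamma$ is admissible, then the transfer is given by
\begin{equation}\label{transfer}
(\cor y)(t)=\sum_{t'}y(t'),
\end{equation}
where $t'$ runs over the $\Gamma'$-classes in $\mathcal E(\Gamma')$ which are $\Gamma$-conjugate to $t$.
\end{proposition}

\begin{proof}
Finite $\ell$-subgroups of $\Gamma$ are cyclic. By \cite[X.7.4]{B}, $\hH^*(\Gamma)$ is therefore the product of the Farrell cohomologies of the normalizers of the subgroups of order $\ell$, taken up to conjugacy. Each such subgroup meets $\mathcal E(\Gamma)$ in a pair $t^{\pm1}$. Its normalizer contains $Z(t)$ with index two if $t$ is conjugate to $t^{-1}$, and equals $Z(t)$ otherwise. This proves the first assertion.

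The double coset formula expresses $(\cor y)(t)$ as a sum over $g\in\Gamma'\backslash\Gamma/Z(t)$. If $gtg^{-1}\in\Gamma'$, then $gZ(t)g^{-1}\subset\Gamma'$ and the term is $y(gtg^{-1})$. Otherwise $Z(t)\cap g^{-1}\Gamma'g$ has no $\ell$-torsion, so its Farrell cohomology vanishes and the term is zero.
\end{proof}

\begin{lemma}\label{borel}
Let $p\subset F^2$ be a line such that $p\cap R^2$ has class $I$, and let $B_p$ be its stabilizer in $G$. The character $B_p\to T$ given by the action on $p$ induces an isomorphism on homology, under which $H_*(B_p)\to H_*(G)$ becomes $\tau_{I*}$.
\end{lemma}

\begin{proof}
A complement to $p\cap R^2$ in $R^2$ gives a section of this character which is conjugate to $\tau_I$. The kernel of the character is an $R$-module. It is uniquely $\ell$-divisible, and so acyclic mod $\ell$.
\end{proof}

\subsection{Classes from finite fields}
For regular $\ell$ and the diagonal torus, the following classes are supplied by the \'etale models \cite{DF}. We construct them directly.

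\begin{lemma}\label{chern}
For each $a\in\mathcal C$ there is $\tilde a\in H^*(G)$ such that $\tau_I^*\tilde a=a$ for all $I\in\Cl$.
\end{lemma}

\begin{proof}
The elements of $H^*(T)$ having such a lift form a subalgebra. Let $\p$ be a maximal ideal of $R$ and $\mathbb F_q=R/\p$. Since $q\equiv1\pmod\ell$, the diagonal torus of $SL_2(\mathbb F_q)$ contains a Sylow $\ell$-subgroup. By the stable element theorem, $H^*(SL_2(\mathbb F_q))$ restricts onto the invariants of inversion in $H^*(\mathbb F_q^\times)=k[x_\p]\otimes\Lambda(e_\p)$. These include $x_\p^2$ and $x_\p e_\p$. All the $\tau_I$ are conjugate modulo $\p$, so the pullbacks of these two classes to $T$ have lifts as required.

We may take $x_\p$ to be the Chern class of a faithful complex character. The Chern class of a character of $T$ depends only on its restriction to $\mu_{2\ell}$, and $\xi\not\equiv1\pmod\p$. Hence $x_\p$ pulls back to a nonzero multiple of $x$. The pullbacks of the $e_\p$ span $H^1(T)$, because by Chebotarev's theorem a unit which is an $\ell$-th power modulo every $\p$ lies in $T^\ell$.
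\end{proof}

\section{A residue theorem}\label{res}

In this section $n=3r$. We prove the following theorem by a sequence of lemmas.

\begin{theorem}\label{residue}
There is a nonzero $w$-invariant linear form $\kappa$ on $\hH^{n-1}(T)$ such that every $y\in\hH^{n-1}(G)$ in the image of $H^{n-1}(G)$ satisfies
\begin{equation}\label{sum}
\sum_{I\in\Cl}\kappa(\tau_I^*y)=0.
\end{equation}
If $\ell\ge5$, then every $y\in\hH^{n-1}(G)$ satisfying \eqref{sum} lies in this image.
\end{theorem}

\subsection{The duality sequence}
Let $X$ be the symmetric space of $SL_2(\mathbb C)^r$, let $\overline X$ be its Borel--Serre bordification, and let $\mathcal T$ be the tree of $SL_2(F_\lambda)$. The group $\mathcal G=SL_2(F)$ acts on the contractible space $Y=\overline X\times\mathcal T$. We use the following results of Borel and Serre \cite[\S6]{BS}. Every $\Gamma\subset\mathcal G$ commensurable with $G$ acts properly and cocompactly on $Y$ and is a virtual duality group of dimension $n$. The groups $H^i_c(Y)$ vanish for $i\ne n$, and as a $\mathcal G$-module
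$$D:=H^n_c(Y)=\St\otimes\St_\lambda.$$
Here $\St$ is the space of divisors of degree zero on $\mathbb P^1(F)$ with coefficients in $k$, and $\St_\lambda$ is the space of locally constant functions $\mathbb P^1(F_\lambda)\to k$ modulo constants. There is no orientation character, since $SL_2(\mathbb C)^r$ is connected.

For a $k\Gamma$-module $M$, define
$$S:(D\otimes M)_\Gamma\to H^n(\Gamma;M)$$
by sending a compactly supported cocycle $c$ and an element $m\in M$ to the invariant cocycle $\sum_{g\in\Gamma}gc\otimes gm$. This formula shows that $S$ is natural in $M$ and carries the projection $(D\otimes M)_{\Gamma'}\to(D\otimes M)_\Gamma$ to the transfer. It also shows that $S$ commutes with conjugation by $\mathcal G$ when $M$ is a $\mathcal G$-module.

If $\Gamma$ is torsion-free, $S$ is the duality isomorphism. It is also bijective if $M$ is free, since $H^*(\Gamma;k\Gamma)=H^*_c(Y)$. By \cite[X.3]{B}, $\hH^n(\Gamma;M)$ is the quotient of $H^n(\Gamma;M)$ by the transfers from a torsion-free subgroup of finite index. Hence
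\begin{equation}\label{coker}
\hH^n(\Gamma;M)=\operatorname{coker}S.
\end{equation}

Let $P=k\mathcal G$ and let $P_0$ be its augmentation ideal. As $P$ is free over $k\Gamma$, its Farrell cohomology vanishes and $\hH^{n-1}(\Gamma)\cong\hH^n(\Gamma;P_0)$. We have a commutative diagram with exact rows
$$
\begin{CD}
@.(D\otimes P_0)_\Gamma@>>>(D\otimes P)_\Gamma@>>>D_\Gamma\\
@.@VVSV@V\cong VSV@VVSV\\
H^{n-1}(\Gamma)@>>>H^n(\Gamma;P_0)@>>>H^n(\Gamma;P)@>>>H^n(\Gamma)
\end{CD}
$$
in which the top right arrow is onto. Define $\partial:\hH^{n-1}(\Gamma)\to D_\Gamma$ as follows: lift to $H^n(\Gamma;P_0)$, pass to $H^n(\Gamma;P)$, apply $S^{-1}$, and project. By \eqref{coker} and a diagram chase, $\partial$ is well defined and the sequence
\begin{equation}\label{farrell}
H^{n-1}(\Gamma)\longrightarrow\hH^{n-1}(\Gamma)\xrightarrow{\ \partial\ }D_\Gamma\xrightarrow{\ S\ }H^n(\Gamma)
\end{equation}
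is exact. This is a part of Farrell's sequence \cite{F}. Since $P$ and $P_0$ are $\mathcal G$-modules which do not depend on $\Gamma$, our construction shows that $\partial$ commutes with transfers and with conjugation by $\mathcal G$.

\subsection{The coinvariants of the dualizing module}
Evaluating functions on divisors defines a $\mathcal G$-invariant linear form
$$\delta:D\to k,\qquad\delta\big(([p]-[q])\otimes f\big)=f(p)-f(q).$$
We put $\Res_\Gamma=\delta\circ\partial:\hH^{n-1}(\Gamma)\to k$.

\begin{lemma}\label{nonzero}
$\Res_G\ne0$.
\end{lemma}

\begin{proof}
Let $d=([0]-[\infty])\otimes1_{\OO_\lambda}$. Then $\delta(d)=1$, and $d$ is fixed by the group $C=\tau(\mu_\ell)$. By \eqref{farrell} it suffices to show that $S(d)=0$ in $H^n(G)$.

Put $M=k[G/C]$. Induction from the cyclic group $C$ gives exact sequences
$$0\to M\xrightarrow{\ \iota\ }kG\to M'\to0,\qquad0\to M'\to kG\xrightarrow{\ \pi\ }M\to0,$$
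where $\iota\pi$ is right multiplication by $\sum_{c\in C}c$. Since $H^i(G;kG)=0$ for $i<n$, induction on $i$ gives $H^i(G;M)=H^i(G;M')=0$ for $i<n$. So $\iota_*$ is injective on $H^n(G;M)$. In $(D\otimes kG)_G$ we have
$$\sum_{c\in C}d\otimes c=\sum_{c\in C}c^{-1}d\otimes1=\ell\,d\otimes1=0.$$
Thus $\iota_*\pi_*S(d\otimes1)=0$, and hence $\pi_*S(d\otimes1)=0$. The augmentation of $kG$ factors through $\pi$, so $S(d)=0$.
\end{proof}

Let $\Gamma_0\subset SL_2(\OO)$ consist of the matrices which are upper triangular modulo $\lambda$. Recall from \cite[II.1.4]{S} that $G$ acts on $\mathcal T$ with an edge as fundamental domain. The stabilizer of this edge is $\Gamma_0$, and those of its endpoints are $SL_2(\OO)$ and a $GL_2(R)$-conjugate of $SL_2(\OO)$.

\begin{lemma}\label{h1}
If $\ell\ge5$, then $H^1(\Gamma_0)=0$ and $H^1(G)=0$.
\end{lemma}

\begin{proof}
Let $\Gamma_1\subset\Gamma_0$ be the subgroup of index $\ell-1$ consisting of the matrices which are unipotent modulo $\lambda$. Since $\OO^\times$ is infinite, Vaserstein's theorem \cite{V,Li} says that the elementary matrices $E_{12}(a)$, $E_{21}(\lambda a)$ with $a\in\OO$ generate a normal subgroup of $\Gamma_1$ with quotient $SK_1(\OO,\lambda\OO)$. By \cite[Theorem 3.6]{BMS} this quotient is trivial, because $\lambda$ is prime to $2$ and $\operatorname{ord}_\lambda(\lambda)/\operatorname{ord}_\lambda(\ell)-1/(\ell-1)=0$.

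For $u=\xi+\xi^{-1}$, both $u$ and $u^2-1=\xi^{-2}(1-\xi^6)/(1-\xi^2)$ are units of $\OO$. So each of these elementary matrices is a commutator in $\Gamma_0$ with $\tau(u)$, and $H^1(\Gamma_0)=0$. Finally, $G$ is generated by conjugates of $\Gamma_0$.
\end{proof}

\begin{lemma}\label{onedim}
If $\ell\ge5$, then $\delta:D_G\to k$ is an isomorphism.
\end{lemma}

\begin{proof}
We show that any $G$-invariant linear form $\phi$ on $D$ is a multiple of $\delta$. Orient each edge $E$ of $\mathcal T$ from its vertex of type $0$ to its vertex of type $1$. Let $f_E$ be the characteristic function of the set of ends towards which $E$ points. The $f_E$ span $\St_\lambda$, and their sum over the edges at any vertex is zero in $\St_\lambda$.

If $E$ has stabilizer $\Gamma_0$, then $\phi(-\otimes f_E)$ is a $\Gamma_0$-invariant form on $\St$. As $H^1(\Gamma_0)=0$, it extends to an invariant form on all divisors. Translating by $G$, we get a $G$-invariant function $\beta(E,p)$ of an edge and a point of $\mathbb P^1(F)$ such that
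$$\phi\big(([p]-[q])\otimes f_E\big)=\beta(E,p)-\beta(E,q).$$
For a vertex $\nu$, the sum $\sum_{E\ni\nu}\beta(E,p)$ is then independent of $p$. By invariance it depends only on the type of $\nu$. Call its two values $b_0$ and $b_1$.

Of the $\ell+1$ edges at $\nu$, one leads towards $p$. The unipotent elements of $SL_2(F_\lambda)$ which fix $p$ and $\nu$ permute the other $\ell$ edges transitively. The same holds in $G$, because $R$ is dense in $F_\lambda$. These $\ell$ edges thus contribute equal terms, whose sum is zero in $k$. It follows that $\beta(E,p)=b_0$ if $f_E(p)=1$, and $\beta(E,p)=b_1$ otherwise. Hence $\phi=(b_0-b_1)\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{residue}}
Let $\Gamma$ be admissible, $t\in\mathcal E(\Gamma)$ and $\eta\in\hH^{n-1}(T)$. Write $1_t$ for the characteristic function of the conjugacy class of $t$. By Proposition \ref{brown}, the function
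$$j_{\Gamma,t}(\eta)=1_t\cdot\eta+1_{t^{-1}}\cdot w\eta$$
is a class in $\hH^{n-1}(\Gamma)$. Put $\kappa_{\Gamma,t}=\Res_\Gamma\circ j_{\Gamma,t}$.

If $t\in\Gamma'\subset\Gamma$, then $\cor\circ j_{\Gamma',t}=j_{\Gamma,t}$ by \eqref{transfer}, so $\kappa_{\Gamma',t}=\kappa_{\Gamma,t}$. Admissible groups are closed under finite intersections, so $\kappa_{\Gamma,t}$ does not depend on $\Gamma$. It is also unchanged when the pair $(\Gamma,t)$ is conjugated by $\mathcal G$, and all elements with eigenvalues $\xi^{\pm1}$ are conjugate in $\mathcal G$. Therefore $\kappa=\kappa_{\Gamma,t}$ depends on neither $\Gamma$ nor $t$. It is $w$-invariant because $j_{\Gamma,t^{-1}}(w\eta)=j_{\Gamma,t}(\eta)$.

Every $y\in\hH^{n-1}(G)$ satisfies $2y=\sum_tj_{G,t}(y(t))$, the sum being over the conjugacy classes in $\mathcal E(G)$. Hence
$$2\Res_G(y)=\sum_{I\in\Cl}\kappa(\tau_I^*y).$$
Now $\kappa\ne0$ by Lemma \ref{nonzero}, and the two assertions follow from \eqref{farrell} and Lemma \ref{onedim}.\qed

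\section{The main conjecture}\label{conj}

\subsection{Averaging over the class group}
The following statement is dual to Theorem \ref{main2}(1).

\begin{proposition}\label{average}
If $\ell$ is regular, then the image $\mathcal I$ of $\sum_I\tau_I^*:H^*(G)\to H^*(T)$ is equal to $\mathcal C$.
\end{proposition}

\begin{proof}
By Lemma \ref{chern}, $\mathcal I$ is a $\mathcal C$-submodule of $H^*(T)$. It contains $h\cdot1\ne0$, so it contains $\mathcal C$. Its elements are $w$-invariant, since $w\tau_I^*=\tau_{I^{-1}}^*$.

By Theorem \ref{residue}, $\kappa$ vanishes on the part of $\mathcal I$ of degree $3r-1$. A monomial $x^se_J\ne\theta$ of this degree has $|J|\le r-1$ and $s\ge r$. It either lies in $\mathcal C$ or changes sign under $w$, and in both cases $\kappa$ kills it. As $\kappa\ne0$, we conclude that $\theta$ occurs in no element of $\mathcal I$.

Suppose now that some $z\in\mathcal I$ is not in $\mathcal C$. Being $w$-invariant, $z$ involves a monomial $x^se_J$ with $|J|-s$ even and at least $2$. Let $J'$ be the complement of $J$. Then $(r-1-s)-|J'|=|J|-s-2$ is nonnegative and even, so $a=x^{r-1-s}e_{J'}$ lies in $\mathcal C$. The coefficient of $\theta$ in $az\in\mathcal I$ is, up to sign, the coefficient of $x^se_J$ in $z$. This is a contradiction.
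\end{proof}

\subsection{Proof of Theorem \ref{main1}}
If $\ell\le19$, then $h=1$ and Proposition \ref{average} says that $\tau^*H^*(G)=\mathcal C$. The \'etale obstruction classes pair trivially with $\mathcal C$, so $\tau_*$ kills them.

If $\ell\ge23$, choose $I\ne1$ in $\Cl$ and a $w$-invariant class $\eta$ with $\kappa(\eta)\ne0$. For $c\in k$, Proposition \ref{brown} gives a class $y\in\hH^{3r-1}(G)$ with
$$\tau_1^*y=\theta,\qquad\tau_I^*y=\tau_{I^{-1}}^*y=c\eta,$$
and all other components zero. We can choose $c$ so that \eqref{sum} holds. By Theorem \ref{residue}, $y$ then comes from a class in $H^{3r-1}(G)$. The value of this class on $\tau_*(\Theta)$ is the value of $\theta$ on $\Theta$, which is not zero.\qed

\subsection{Proof of Theorem \ref{main2}(2)}
Since $\tau\circ w$ is conjugate to $\tau$, the map $\tau_*$ kills every class on which $w$ acts by $-1$. So let $z=\langle u_1,\dots,u_i\rangle$ with $i$ even and $2\le i\le r$. By multilinearity we may assume that $\xi,u_1,\dots,u_i$ are independent in $T/T^\ell$. Indeed, a product of $i$ basis elements which involves $v_0$ omits some $v_j$, and we can write $v_0=(v_0v_j)v_j^{-1}$.

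Fix $I\in\Cl$. As $\ell\nmid h$, the Hilbert class field of $F$ is linearly disjoint from $F(\xi^{1/\ell},u_1^{1/\ell},\dots,u_i^{1/\ell})$. By Chebotarev's theorem there is a prime $\p$ of $R$ in the class $I$ modulo which the $u_j$ are $\ell$-th powers and $\xi$ is not. Then $m=(N\p-1)/\ell$ is prime to $\ell$, and each $u_j^m$ lies in $U=\{u\in T:u\equiv1\bmod\p\}$. So $z$ is the image of a class $z'\in H_i(U)$.

Choose $c\in\p^{-1}\setminus R$ and define a homomorphism
$$\phi:U\to G,\qquad\phi(u)=\begin{pmatrix}u^{-1}&0\\(u^{-1}-u)c&u\end{pmatrix}.$$
The matrix $\phi(u)$ acts by $u$ on the line through $(0,1)$. It acts by $u^{-1}$ on the line through $(1,c)$, which meets $R^2$ in $\p\cdot(1,c)$. Applying Lemma \ref{borel} to both lines gives
$$\tau_*z=\phi_*z'=\tau_{I*}(wz)=\tau_{I*}z.$$
Summing over $I$ and using part (1), we get $h\,\tau_*z=0$, and so $\tau_*z=0$.

An \'etale obstruction class of degree at most four has $s=0$. It is covered by what we have just proved if $r\ge4$, and by Theorem \ref{main1} otherwise. Finally, $H_2(T)$ is spanned by such classes and by $\gamma_1$, on which $w$ acts by $-1$.\qed

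\section{Second homology calculations}\label{second}

\subsection{The unimodular complex}
Let $\K$ be the simplicial complex whose vertices are the free summands of rank one of $R^2$, and whose simplices are the finite sets of pairwise complementary summands. This complex is studied by Hutchinson in \cite{H}.

\begin{proposition}\label{unimod}
If $\ell$ is regular, then the map $H_2^G(\K)\to H_2(G)$ from equivariant homology is zero.
\end{proposition}

\begin{proof}
We use the spectral sequence of the action \cite[VII.7]{B}. There is one orbit of vertices, so $E^1_{0,q}=H_q(T)$ by Lemma \ref{borel}. By Theorem \ref{main2}(2), it suffices to show that $E^2_{1,1}=E^2_{2,0}=0$.

There is one orbit of ordered edges, with stabilizer $\tau(T)$. Hence $H_1(T)$ maps onto $E^1_{1,1}$. The composite with $d^1:E^1_{1,1}\to H_1(T)$ is $\pm(1-w)=\pm2$. So $d^1$ is injective and $E^2_{1,1}=0$.

The orbit of an ordered triangle $(R\bx,R\by,R\bz)$ is determined by the class of $\det(\bx,\by)\det(\by,\bz)\det(\bz,\bx)$ in $T/T^2$. Thus $E^2_{2,0}$ is a quotient of the group algebra $k[T/T^2]$. In it we have the relations familiar from the Witt ring,
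$$[-u]=-[u],\qquad[u]+[v]=[u+v]+[uv(u+v)]\quad\text{if }u,v,u+v\in T.$$
The first comes from exchanging two vertices, and the second from the tetrahedron on $(1,0)$, $(0,1)$, $(u,1)$, $(u+v,1)$.

These relations span an ideal of $k[T/T^2]$, which is a product of copies of $k$. If the ideal were proper, there would be a character $\chi:T\to\{\pm1\}$ with $\chi(-1)=-1$, such that $\chi(u)=\chi(v)=1$ and $u+v\in T$ imply $\chi(u+v)=1$. Since $\chi(\xi)=1$, induction would give $\chi(1+\xi+\dots+\xi^{\ell-2})=1$. But this unit is $-\xi^{-1}$. Hence $E^2_{2,0}=0$.
\end{proof}

The group $G$ is generated by elementary matrices \cite{V,Li}. So by \cite{H} the complex $\K$ is connected, and it is simply connected if and only if $R$ is universal for $GE_2$ in the sense of Cohn. In that case $H_2^G(\K)\to H_2(G)$ is onto.

\begin{corollary}\label{cond}
If $\ell$ is regular and $R$ is universal for $GE_2$, then $H_2(G)=0$.
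\end{corollary}

\begin{remark}
The computations in \cite{A,R10} take place in Cohn's abstractly presented group. In \cite{A} this group is identified with $G$ on the ground that $R$ is Euclidean. The identification requires $R$ to be universal for $GE_2$, and this can fail for Euclidean rings such as $\mathbb Z[1/11]$; see \cite{H}. We therefore do not use these computations, and we treat $\ell=5$ along with $\ell=7$.
\end{remark}

\subsection{Lines of minimal height}
For the rest of this section $\ell\in\{5,7\}$. Then $\OO$ is a principal ideal domain, and $T$ is generated by $-\xi$ and the elements $1-\xi^j$ \cite[Ch.~8]{W}. For $1\le i\le r$ let $\sigma_i$ be the embedding $\xi\mapsto\exp(2\pi\sqrt{-1}\,i/\ell)$, and put $|a|_i=|\sigma_ia|$.

A point of $X$ is a tuple $Q=(Q_1,\dots,Q_r)$ of positive definite Hermitian forms of determinant one on $\mathbb C^2$. We evaluate $Q_i$ on $F^2$ through $\sigma_i$. As in Siegel's reduction theory, put $\hgt(\bx)=\prod_iQ_i(\bx)$, so that $\hgt(a\bx)=N(a)\hgt(\bx)$. The \emph{height} of a line $p\subset F^2$ is the height of a generator of $p\cap\OO^2$. Only finitely many lines have height below a given bound. Let $m=m(Q)$ be the least height.

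Put $\Log a=(\log|a|_i^2)_i$. The lattice $\Lambda=\Log\OO^\times$ lies in the space $W\subset\mathbb R^r$ of vectors with sum zero. It is spanned by the differences of the vectors
$$\omega_j=\Log(1-\xi^j)-\tfrac1r(\log\ell,\dots,\log\ell),\qquad1\le j\le r.$$
These are cyclic permutations of each other and have sum zero. So the $\pm\omega_j$ are the vertices of the Voronoi cell of $\Lambda$, which is a segment for $\ell=5$ and a regular hexagon for $\ell=7$.

\begin{lemma}\label{hermite}
We have $m^2\le5$ if $\ell=5$, and $m^2\le56$ if $\ell=7$.
\end{lemma}

\begin{proof}
Let $c$ be $5$ or $56$ respectively. We have $\sum_i|\lambda|_i^2=\ell$ and $\sum_i|\lambda|_i^{-2}=r-1$. So at the vertices $\pm\omega_j$ the convex function $\sum_i\exp(t_i)$ on $W$ takes the value $5^{1/2}$ if $\ell=5$, and the values $49^{1/3}$ and $56^{1/3}$ if $\ell=7$. On the Voronoi cell it is therefore at most $c^{1/r}$.

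Choose a basis $\bx,\by$ of $\OO^2$ of determinant one with $\hgt(\bx)=m$. Completing the square gives
$$Q_i(a\bx+b\by)=Q_i(\bx)\big(|\sigma_ia+\mu_i\sigma_ib|^2+s_i|b|_i^2\big),\qquad s_i=Q_i(\bx)^{-2},$$
for some $\mu_i\in\mathbb C$. As $\prod s_i=m^{-2}$, the first paragraph provides a unit $b$ with $\sum s_i|b|_i^2\le(c/m^2)^{1/r}$. The lattice $\OO\subset\mathbb C^r$ is similar to $A_{\ell-1}^*$, and the square of its covering radius is $(\ell^2-1)/24$ \cite{Le}. This equals $r-1$ in both cases, so we can choose $a\in\OO$ with $\sum|\sigma_ia+\mu_i\sigma_ib|^2\le r-1$. Since $\hgt(a\bx+b\by)\ge m$, the inequality of the means gives $r\le r-1+(c/m^2)^{1/r}$.
\end{proof}

For $\ell=7$ there are two primes of $R$ above $2$, both of norm $8$. They are $\q=(1+\xi+\xi^3)R$ and its complex conjugate $\bar\q$. We have $\q=\alpha R$ with $\alpha=(1\pm\sqrt{-7})/2$.

\begin{lemma}\label{pairs}
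Let $\bx,\by\in\OO^2$ be independent vectors of height $m$. Then the ideal $\det(\bx,\by)R$ is $R$ if $\ell=5$, and is one of $R,\q,\bar\q$ if $\ell=7$.
\end{lemma}

\begin{proof}
Put $N=N(\det(\bx,\by))$ and $\rho_i=|Q_i(\bx,\by)|/\sqrt{Q_i(\bx)Q_i(\by)}$. Then
\begin{equation}\label{gram}
N=m^2\prod_i(1-\rho_i^2).
\end{equation}
With Lemma \ref{hermite} this settles the case $\ell=5$. For $\ell=7$ it leaves $N\in\{1,7,8,29,43,49,56\}$, and we must exclude $29$ and $43$. Suppose that $N$ is one of these, so that $\varpi=\det(\bx,\by)$ is prime.

First, $\OO^\times$ maps onto $(\OO/\varpi)^\times$. To see this we may change the choice of $\xi$. If $N=29$, we may assume $\xi\equiv-5$; then $\mu_{14}$ maps onto the squares, and the unit $1+\xi^2\equiv-3$ is not a square. If $N=43$, we may assume $\xi\equiv4$; then $\mu_{14}$ maps onto the cubes, and the unit $1+\xi\equiv5$ is not a cube.

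The vectors $\bx,\by$ are primitive, and proportional modulo $\varpi$. So the $u\in\OO^\times$ with $\bx+u\by\in\varpi\OO^2$ form a coset of the group of units $\equiv1\bmod\varpi$. For such a $u$, define $t=t(u)\in W$ by $t_i=\log(Q_i(u\by)/Q_i(\bx))$. These vectors form a coset of a sublattice $\Lambda'\subset\Lambda$ of index $(N-1)/14$. We have
$$Q_i(\bx+u\by)=\sqrt{Q_i(\bx)Q_i(u\by)}\,\big(2\cosh(t_i/2)+2\rho_i\cos\phi_i\big),$$
where $\phi_i$ is $\arg\sigma_i(u)$ plus a constant. The product of the square roots is $m$, and $\hgt(\bx+u\by)\ge Nm$.

If $|t|^2\le9$, then $t_i^2\le6$, and $\cosh(t_i/2)\le1+t_i^2/7$ because $\cosh(\sqrt6/2)<13/7$. In that case the inequality of the means gives
\begin{equation}\label{mean}
N^{1/3}\le2+\tfrac2{21}|t|^2+\tfrac23\sum_i\rho_i\cos\phi_i.
\end{equation}
Also, \eqref{gram} and Lemma \ref{hermite} give $\sum\rho_i^2\le3(1-(N/56)^{1/3})$. This bound is less than $0.26$ for $N=43$, and less than $0.6$ for $N=29$. A shortest vector of the hexagonal lattice $\Lambda$ is
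$$f=\Log(1+\xi)=(1.177\ldots,\ 0.441\ldots,\ -1.619\ldots),\qquad|f|^2<4.21.$$

\emph{The case $N=43$.} A sublattice of index three is either hexagonal with covering radius $|f|$, or a union of rows of step $|f|$ at distance $\frac{3\sqrt3}2|f|$ from each other. In both cases we can choose $u$ with $|t|^2\le2|f|^2<8.42$. Then \eqref{mean} and the Cauchy--Schwarz inequality give
$$43^{1/3}\le2+\tfrac2{21}\cdot8.42+\tfrac23\sqrt{3\cdot0.26}<3.4,$$
which is false.

\emph{The case $N=29$.} The unit $u_0=\xi^{-2}(1+\xi)$ is $\equiv1\bmod\varpi$, so $f\in\Lambda'$. Thus $\Lambda'$ is a union of rows of step $f$ at distance $\sqrt3|f|$ from each other. We can choose $u$ so that
$$t(u)=-af+f^\perp,\qquad t(uu_0)=(1-a)f+f^\perp,$$
with $0\le a\le1$, $f^\perp$ orthogonal to $f$, and $|f^\perp|^2\le\frac34|f|^2$. Both vectors have square length less than $9$, and the mean of the square lengths is at most $\frac54|f|^2<5.27$. Since $\arg\sigma_i(u_0)=-3\pi i/7$, the mean of the two values of $\cos\phi_i$ is at most $|\cos(3\pi i/14)|$. Moreover $\sum_{i=1}^3\cos^2(3\pi i/14)=0.849\ldots$. Averaging \eqref{mean} over $u$ and $uu_0$ gives
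$$29^{1/3}\le2+\tfrac2{21}\cdot5.27+\tfrac23\sqrt{0.6\cdot0.85}<3,$$
which is also false.
\end{proof}

\subsection{The edges of norm eight}
For $\ell=5$ put $\K'=\K$. For $\ell=7$ add to $\K$ a \emph{long edge} between $R\bx$ and $R\by$ whenever $\det(\bx,\by)$ generates $\q$ or $\bar\q$, and let $\K'$ be the clique complex of the resulting graph. The group $G$ acts on $\K'$.

\begin{lemma}\label{relative}
$H_j(\K',\K)=0$ for $j\le2$.
\end{lemma}

\begin{proof}
We may assume $\ell=7$. The two complexes have the same vertices, and we use the word \emph{neighbor} for adjacency in $\K$. By symmetry, what we prove for $\q$ also holds for $\bar\q$.

\emph{Step 1: the common neighbors of the ends of a long edge span a nonempty connected subgraph of $\K$.} Let $\det(\bx,\by)=\alpha$. Then $\bx+c\by\in\q R^2$ for a unique $c\in(R/\q)^\times$. The common neighbors are spanned by the vectors
$$\bz_u=(\bx+u\by)/\alpha,\qquad u\in T,\quad u\equiv c\bmod\q.$$
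Such $u$ exist, because $\mu_7$ maps isomorphically onto $(R/\q)^\times$. Moreover $R\bz_u$ and $R\bz_{uv}$ are neighbors if $(1-v)R=\q$. So it suffices to show that the units $v$ with this property generate $U=\ker(T\to(R/\q)^\times)$.

The four elements $1\pm\xi\pm\xi^3$ lie in $\q$. The product of any one of them with its complex conjugate is $2$ or of the form $2(1+\xi^j)(1+\xi^{-j})$ with $1\le j\le3$. So all four generate $\q$. Hence the units
$$\pm\xi^{-3}(1-\xi),\qquad\xi(1-\xi^2),\qquad\xi^{-1}(1-\xi^3)$$
have the required property. Together with $\xi$ they generate $T=\mu_7\times U$, so they generate $U$.

\emph{Step 2: the vertices of a triangle with at least two long edges have a common neighbor.} The edges of type $\q$ in a triangle join the vertices which are equal modulo $\q$, so there are $0$, $1$ or $3$ of them. This leaves two cases.

If the edges have types $R,\q,\bar\q$, then in a suitable basis the vertices are spanned by $(1,0)$, $(0,1)$ and $(\alpha,-\bar\alpha)$. Since $\alpha+\bar\alpha=1$, the vector $(1,1)$ spans a common neighbor.

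If all edges have type $\q$, we can choose generators $\bx$, $\by$, $\bx+\by$ for the vertices. Then $\bx+\xi^j\by\in\q R^2$ for some $j$, and $\xi^j\ne1$ because $\bx+\by$ is primitive. Since $1-\xi^j\in T$, the vector $(\bx+\xi^j\by)/\alpha$ spans a common neighbor.

\emph{Step 3.} By Step 1 each long edge is a relative boundary, so $H_1(\K',\K)=0$. By Step 2 each relative $2$-cycle is homologous to one made of triangles with exactly one long edge. Such a cycle is a linear combination of differences of triangles with the same long edge. By Step 1 these differences are relative boundaries.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Identify the vertices of $\K'$ with the lines in $F^2$. For $Q\in X$, let $m'(Q)$ be the minimum of $\max(\hgt p,\hgt q)$ over the pairs of distinct lines which are not adjacent in $\K'$. This is a continuous function of $Q$, and $m'>m$ by Lemma \ref{pairs}. The lines of height less than $m'(Q)$ form a simplex of $\K'$. After normalization, the numbers $\max(0,m'(Q)-\hgt p)$ are therefore the barycentric coordinates of a continuous $SL_2(\OO)$-equivariant map $X\to\K'$.

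As $X$ is contractible, $H_2(SL_2(\OO))\to H_2(G)$ factors through $H_2^G(\K')$. By Lemma \ref{relative}, $H_2^G(\K)$ maps onto $H_2^G(\K')$. So Proposition \ref{unimod} shows that $H_2(SL_2(\OO))\to H_2(G)$ is zero. The same then holds for every $GL_2(R)$-conjugate of $SL_2(\OO)$. The Mayer--Vietoris sequence for the action on $\mathcal T$ now embeds $H_2(G)$ in $H_1(\Gamma_0)$, which vanishes by Lemma \ref{h1}.

We also have $H_1(G)=0$ by Lemma \ref{h1}. The spectral sequence of the split extension $GL_2(R)=G\rtimes T$ thus shows that $u\mapsto\diag(u,1)$ induces an isomorphism $H_2(T)\cong H_2(GL_2(R))$. The dimension of $H_2(T)$ is $\binom{r+1}2+1$.\qed

\section{The Quillen conjecture in rank two}\label{quillen}

In this section $\ell=11$ or $\ell\ge17$, so that the modular curve $X_0(\ell)$ has positive genus. A superscript $+$ denotes the invariants under conjugation by $GL_2(R)$.

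Let $\varpi$ generate a maximal ideal of $R$, and put $g=\diag(\varpi,1)$ and $G'=G\cap gGg^{-1}$. The Hecke operator $\mathsf T_\varpi$ is the pullback along $G'\to G$, $\gamma\mapsto g^{-1}\gamma g$, followed by the transfer from $G'$ to $G$. It commutes with conjugation by diagonal matrices in $GL_2(R)$, so it preserves the $+$ parts.

\begin{lemma}\label{hecke}
$\mathsf T_\varpi$ acts on $\hH^*(G)$ as multiplication by $2$.
\end{lemma}

\begin{proof}
The set $G/G'$ is the set of sublattices of $R^2$ with quotient $R/\varpi$. An element $t\in\mathcal E(G)$ with eigenmodules $L_+,L_-$ fixes exactly two of them, $\varpi L_+\oplus L_-$ and $L_+\oplus\varpi L_-$, and $Z(t)$ fixes both. In each of them the $\xi$-eigenmodule is isomorphic to $L_+$. So \eqref{transfer} gives $(\mathsf T_\varpi y)(t)=2y(t)$.
\end{proof}

The Fricke involution of $X_0(\ell)$ has a fixed point, so the quotient curve has smaller genus. Hence there is a newform $\sum a_nq^n$ of weight two on $\Gamma_0(\ell)$ with Fricke eigenvalue $-1$, that is, with $a_\ell=1$. Let $L$ be the Hilbert class field of $F$.

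\begin{lemma}\label{galois}
There is a prime $p$, completely split in $L$, such that $(a_p-2)/\ell$ is not an algebraic integer.
\end{lemma}

\begin{proof}
Let $V$ be a semisimple Galois representation over $\bar k$ attached to the newform. It is unramified outside $\ell$, its determinant is the cyclotomic character $\chi$, and inertia at $\ell$ acts with eigenvalues $1$ and $\chi$ \cite[Theorem 3.1]{DDT}.

If the lemma were false, the Galois group of $L$ would act unipotently on $V$ by Chebotarev's theorem. It would then act trivially, since $L/\mathbb Q$ is normal and $V$ is semisimple. So over $F$ the representation $V$ would be a sum of two characters. Take an element of inertia at $\ell$ which generates $\operatorname{Gal}(F/\mathbb Q)$. Its trace on $V$ is not zero, so it cannot exchange two lines. Whether or not the two characters coincide, it follows that $V$ is reducible, and hence $V=1\oplus\chi$. By Mazur's theorem on the index of the Eisenstein ideal \cite[II.9.7]{M}, $\ell$ then divides the numerator of $(\ell-1)/12$, which is impossible.
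\end{proof}

Fix such a prime $p$. The primes of $R$ above $p$ are principal; let $\varpi$ generate one of them.

\begin{lemma}\label{cusp}
$a_p$ is an eigenvalue of $\mathsf T_\varpi$ on $H^{r+1}(G;\mathbb C)^+$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the base change of the newform to $PGL_2$ over $F$ \cite{La}. Since $a_\ell=1$, the component $\Pi_\lambda$ is the Steinberg representation. Hence $\Pi$ is cuspidal and is not isomorphic to any of its nontrivial quadratic twists. It is unramified at the other finite places, with Hecke eigenvalue $a_p$ at $\varpi$. At each of the $r+1$ places in $\Sigma=\{v\mid\infty\}\cup\{\lambda\}$, the continuous cohomology $H^1(PGL_2(F_v);\Pi_v)$ is nonzero.

Let $\varphi\ne0$ be a form in $\Pi$ which is spherical outside $\Sigma$. If $\varphi$ vanished on $PGL_2(F_\Sigma)$, strong approximation would give $\sum_\psi\varphi\cdot(\psi\circ\det)=0$, where $\psi$ runs over the characters of $\Cl/\Cl^2$. This is impossible, because the twists of $\Pi$ are distinct. So restriction embeds $\Pi_\Sigma$ in the cusp forms for the lattice $GL_2(R)/T$ in $PGL_2(F_\Sigma)$. The cuspidal cohomology of an $S$-arithmetic group injects, compatibly with Hecke operators, into its cohomology \cite{BLS}. We obtain an eigenvector in $H^{r+1}(GL_2(R)/T;\mathbb C)=H^{r+1}(G;\mathbb C)^+$.
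\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
The $\mathbb Z_{(\ell)}$-module $M=H^{r+1}(G;\mathbb Z_{(\ell)})^+$ is finitely generated. By Lemmas \ref{galois} and \ref{cusp}, $\mathsf T_\varpi-2$ is nonzero on $M/\ell M\subset H^{r+1}(G)^+$. Let $y\ne0$ lie in its image. By Lemma \ref{hecke}, $y$ maps to zero in $\hH^*(G)$. Hence $\tau^*y=0$. Also $c_2^jy=0$ for large $j$, because ordinary and Farrell cohomology agree in degrees above $3r$.

The product map $G\times T\to GL_2(R)$, with $T$ embedded as scalars, has kernel of order two and cokernel $T/T^2$. It therefore identifies $H^*(GL_2(R))$ with $H^*(G)^+\otimes H^*(T)$, and the cohomology of the diagonal subgroup with that of $\tau(T)\times T$. It pulls $c_1^2-4c_2$ back to $-4c_2\otimes1$. The class $y\otimes1$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A99} M.~F. Anton, \emph{On a conjecture of Quillen at the prime $3$}, J. Pure Appl. Algebra \textbf{144} (1999), 1--20.

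\bibitem{A} M.~F. Anton, \emph{Homological symbols and the Quillen conjecture}, J. Pure Appl. Algebra \textbf{213} (2009), 440--453. Numbering as in arXiv:0804.3553.

\bibitem{AR} M.~F. Anton and J. Roberts, \emph{Unstable analogues of the Lichtenbaum--Quillen conjecture}, arXiv:1211.1651.

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem{BLS} A. Borel, J.-P. Labesse and J. Schwermer, \emph{On the cuspidal cohomology of $S$-arithmetic subgroups of reductive groups over number fields}, Compositio Math. \textbf{102} (1996), 1--40.

\bibitem{BS} A. Borel and J.-P. Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology \textbf{15} (1976), 211--232.

\bibitem{B} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1994.

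\bibitem{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics 1995, International Press, 1--154.

\bibitem{DF} W.~G. Dwyer and E.~M. Friedlander, \emph{Topological models for arithmetic}, Topology \textbf{33} (1994), 1--24.

\bibitem{F} F.~T. Farrell, \emph{An extension of Tate cohomology to a class of infinite groups}, J. Pure Appl. Algebra \textbf{10} (1977), 153--161.

\bibitem{H} K. Hutchinson, \emph{$GE_2$-rings and a graph of unimodular rows}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2108.11241.

\bibitem{La} R.~P. Langlands, \emph{Base change for $GL(2)$}, Annals of Mathematics Studies 96, Princeton University Press, 1980.

\bibitem{Le} H.~W. Lenstra, Jr., \emph{Euclid's algorithm in cyclotomic fields}, J. London Math. Soc. (2) \textbf{10} (1975), 457--465.

\bibitem{Li} B. Liehl, \emph{On the group $SL_2$ over orders of arithmetic type}, J. Reine Angew. Math. \textbf{323} (1981), 153--171.

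\bibitem{M} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring. I, II}, Ann. of Math. (2) \textbf{94} (1971), 549--602.

\bibitem{RW15} A.~D. Rahm and M. Wendt, \emph{A refinement of a conjecture of Quillen}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 779--784.

\bibitem{RW} A.~D. Rahm and M. Wendt, \emph{On Farrell--Tate cohomology of $SL_2$ over $S$-integers}, J. Algebra \textbf{512} (2018), 427--464; arXiv:1411.3542.

\bibitem{R10} J. Roberts, \emph{An algorithm for low dimensional group homology}, Homology Homotopy Appl. \textbf{12} (2010), 27--37.

\bibitem{R20} J. Roberts, \emph{Generators for group homology and a vanishing conjecture}, arXiv:2009.04069.

\bibitem{S} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{V} L.~N. Vaserstein, \emph{The group $SL_2$ over Dedekind rings of arithmetic type}, Mat. Sb. \textbf{89} (1972), 313--322.

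\bibitem{W} L.~C. Washington, \emph{Introduction to cyclotomic fields}, Graduate Texts in Mathematics 83, Springer, 1982.

\end{thebibliography}
\end{document}
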